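\documentclass[prl,twocolumn,amsmath,amssymb]{revtex4-1}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}

\begin{document}

\title{Optimal cost of quantifying unknown two-qubit entanglement by local measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
How many copies of an unknown state are needed to quantify its entanglement is a basic question already for two qubits.
We give a scheme that determines the concurrence of an arbitrary mixed state to accuracy $\eps$, and constructs a witness that is optimal to the same accuracy, from $O(\eps^{-2})$ copies.
It uses four adaptive rounds of product-basis measurements and no filters.
Collective measurements cannot improve this scaling, while every nonadaptive single-copy scheme, including standard tomography, needs $\Omega(\eps^{-4})$ copies.
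Four rounds are also necessary: with three rounds of local measurements the cost is larger by a power of $1/\eps$.
\end{abstract}

\maketitle

The entanglement of a source has to be inferred from finitely many copies of an unknown state $\rho$.
For two qubits the quantity of interest is usually the concurrence $\C(\rho)$~\cite{Wootters}, and the available measurements are usually local.
Two numbers then set the cost of the task: how many copies are consumed, and how often the settings must be readjusted in response to data.

The standard route is quantum state tomography (QST)~\cite{James}.
With $N$ copies it reaches trace-norm error $O(N^{-1/2})$~\cite{Guta}.
Because $\C$ has square-root singularities at rank-deficient states, this guarantees only an error $O(N^{-1/4})$ in $\C$.
Park \textit{et al.}~\cite{Park} replaced QST by iterative local filtering and a witness measurement.
They reported a roughly twofold saving, without a worst-case guarantee.
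It was later proved that no informationally incomplete, fixed set of single-copy observables decides entanglement~\cite{Lu,Carmeli}, and the filtering data can themselves determine the state~\cite{Lu}.
A general saving is therefore better sought in the number of copies.
Optimal estimators are known for pure states and special families~\cite{Acin,Genoni}, and recent adaptive witnessing~\cite{Gruber} may end inconclusively.
Adaptive QST reaches infidelity of order $1/N$, for one qubit~\cite{Mahler} and, up to logarithms, in any dimension~\cite{Chen,Flammia}.
For two qubits, however, this requires entangled measurement bases, since the kernel of $\rho$ need not contain a product vector~\cite{Struchalin}.

As in Ref.~\cite{Park}, we start from the variational formula~\cite{Verstraete,Brandao}
\begin{equation}
\C(\rho)=\max\Big\{0,\,-2\inf_{W\in\mathbb{M}}\Tr(W\rho)\Big\}.
\label{var}
\end{equation}
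The set $\mathbb{M}$ consists of the witnesses $(A\otimes B)^\dagger W_{\rm Bell}(A\otimes B)$, with $A,B\in SL(2,\mathbb{C})$ and $W_{\rm Bell}=I/2-\ket{\rm Bell}\bra{\rm Bell}$.
We call $W\in\mathbb{M}$ $\eps$-optimal if $\max\{0,-2\Tr(W\rho)\}\ge\C(\rho)-\eps$.
Equation~\eqref{var} extends to unnormalized $\rho$, and gives $\C(F\rho F^\dagger)=|\det F|\,\C(\rho)$ for any invertible $F$ acting on one qubit.

To our knowledge, it has remained open whether local measurements can find $\C(\rho)$, or an $\eps$-optimal witness, at the shot-noise rate uniformly over all states.
In this Letter we show that they can, and we find the number of rounds required.
An $r$-round scheme measures copies individually in $r$ batches.
The measurements in a batch may depend on random numbers and on the outcomes of earlier batches.
The scheme is local if each measurement effect is a nonnegative combination of product projectors, which includes local operations and classical communication on each pair.
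Let $N_r$ be the least number of copies with which a local $r$-round scheme estimates $\C(\rho)$ within $\eps$, with probability at least $2/3$ for every $\rho$.
Write $X\lesssim Y$ for $X=O(Y)$ with an absolute constant, $X\asymp Y$ if both directions hold, and $L=\ln(1/\eps)$.
For small $\eps$ we prove
\begin{subequations}\label{main}
\begin{gather}
N_1\asymp\eps^{-4},\\
\eps^{-8/3}/L^2\lesssim N_2\lesssim\eps^{-8/3},\\
\eps^{-27/13}/L^2\lesssim N_3\lesssim\eps^{-16/7},\\
N_r\asymp\eps^{-2}\quad\text{for all } r\ge4.
\end{gather}
\end{subequations}
The schemes behind the upper bounds also output an $\eps$-optimal witness, and their failure probability falls to $\gamma$ at the price of a factor $O(\ln(1/\gamma))$.
The lower bounds for $r=1,2$ hold even for entangled measurements on each pair.
The bound $\eps^{-2}$ holds even for collective measurements.

We first identify what has to be learned about $\rho$.
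Write $\rho(v)=\bra{v}\rho\ket{v}$.
The witness $W_{\rm Bell}$ is the partial transpose of a Bell projector.
Hence $\mathbb{M}$ consists of the partial transposes of $\ket{\psi}\bra{\psi}$, where the Schmidt coefficients of $\psi$ are $\sqrt{\kappa/2}$ and $1/\sqrt{2\kappa}$ for some $\kappa>0$.
In suitable local orthonormal bases,
\begin{equation}
-2\Tr(W\rho)=2\,{\rm Re}(e^{i\varphi}z)-\kappa\rho(00)-\rho(11)/\kappa,
\label{wit}
\end{equation}
where $z=\bra{01}\rho\ket{10}$.
Optimizing $\kappa$ and $\varphi$ turns Eq.~\eqref{var} into
\begin{equation}
\C(\rho)=2\max\Big\{0,\ \max_{\rm bases}\big[|z|-\sqrt{\rho(00)\rho(11)}\,\big]\Big\}.
\label{frame}
\end{equation}
The bracket is the familiar lower bound of Refs.~\cite{Ma,Eltschka}.
Now let $\rho$ and $\sigma$ be positive operators of trace $O(1)$, and suppose that, for some $0<h\le1$,
\begin{equation}
\big|\sqrt{\sigma(v)}-\sqrt{\rho(v)}\big|\le h\quad\text{for all unit product } v.
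\label{hell}
\end{equation}
Product projectors span the Hermitian matrices, so $\|\sigma-\rho\|\lesssim h$.
Both terms in the bracket then change by $O(h)$, and $|\C(\sigma)-\C(\rho)|\lesssim h$.
To obtain a witness, take the bases and phase that are optimal for $\sigma$.
Put $x=\sqrt{\sigma(00)}+h$, $y=\sqrt{\sigma(11)}+h$, and $\kappa=y/x$.
Then
\[
\kappa\rho(00)+\rho(11)/\kappa\le2xy\le2\sqrt{\sigma(00)\sigma(11)}+O(h),
\]
so this witness is $O(h)$-optimal for $\rho$.
Only product vectors enter Eq.~\eqref{hell}, which is why an entangled kernel does no harm.
We will repeatedly use the fact that, for $x,y\ge0$,
\begin{equation}
|x-y|\lesssim h\sqrt y+h^2\quad\Longrightarrow\quad|\sqrt x-\sqrt y|\lesssim h.
\label{root}
\end{equation}

We next specify the data.
To \emph{probe} a unit product vector $v$ is to measure $n$ copies in a product basis containing $v$, and to record the frequency $P(v)$ of that outcome.
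Our scheme uses at most 41 settings.
We apply Bernstein's inequality to each setting, conditionally on the earlier rounds.
With probability at least $1-\gamma$, where $\gamma\le1/3$, all recorded frequencies obey $|\sqrt{P(v)}-\sqrt{\rho(v)}|\le\delta$, with a known $\delta\asymp\sqrt{\ln(1/\gamma)/n}$.
We assume this event from now on, and take $\delta$ small.

Call a state $\sigma$ \emph{consistent} if it obeys the same inequalities for all data taken so far.
These constraints are linear in $\sigma$, so a consistent state can be found by a $4\times4$ semidefinite program.
After round $k$ we pick one, $\sigma_k$.
For any consistent $\sigma$, the difference $\Delta=\sigma-\rho$ satisfies
\begin{equation}
|\Delta(v)|\lesssim\delta\sqrt{\rho(v)}+\delta^2
\label{probe}
\end{equation}
at every probed $v$.
Below, $K_1,K_2,\dots$ are large absolute constants, fixed in this order.

Round 1 measures the nine Pauli settings, which gives $\|\Delta\|\lesssim\delta$.
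Each reduced state of $\sigma_1$ has a minimal eigenvalue.
Let $p$ be the larger of the two, and label the qubits so that it belongs to qubit 1.
If $p\le K_1\delta$, we stop.
In this case the product of the two major eigenvectors has weight at least $1-2p$ in $\sigma_1$.
Thus $\rho$ is within $O(\delta)$ of $\ket{\chi}\bra{\chi}$, where $\chi$ is the top eigenvector of $\sigma_1$.
Convexity of $\C$, applied to the spectral decomposition of $\rho$, gives $\C(\rho)\le\C(\chi)+O(\delta)$.
The $\kappa=1$ witness aligned with the Schmidt bases of $\chi$ has $-2\Tr(W\rho)\ge\C(\chi)-O(\delta)$.
We output this witness and $\C(\chi)$.

If $p>K_1\delta$, we define
\[
F=(\Tr_2\sigma_1)^{-1/2},\quad\rho'=F\rho F,\quad\delta'=\delta/\sqrt p\le\sqrt\delta .
\]
This is the first filter of Ref.~\cite{Park}, but we never implement it.
To probe $v$ in the filtered frame, we simply probe $Fv/\|Fv\|$.
Since $\|F\|=p^{-1/2}$, Eq.~\eqref{probe} then holds for $\rho'$ and $\Delta'=F\Delta F$, with $\delta'$ in place of $\delta$.
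The larger noise costs nothing, because $\det F\ge p^{-1/2}$.
An error $O(\delta')$ in $\C(\rho')$ is an error $O(\delta)$ in $\C(\rho)=\C(\rho')/\det F$.
Likewise, an $O(\delta')$-optimal witness $W'$ for $\rho'$ gives the $O(\delta)$-optimal witness $FW'F/\det F$ for $\rho$.
The benefit is that $\Tr_2\rho'=I+O(\delta/p)$ lies between $I/2$ and $2I$.
All further probes are in the filtered frame.

Round 2 has two parts.
First we probe the 16 products of $\ket0$, $\ket1$, $\ket+$, and $\ket{{+}i}$, which gives $\|\Delta'\|\lesssim\delta'$.
This reduces the problem to a single function on the Bloch sphere of qubit 1.
For a unit vector $a$, let $\rho'_a=\bra a\rho'\ket a$ be the conditional operator on qubit 2, whose trace lies in $[1/2,2]$, and let
\[
D(a)=\det\rho'_a .
\]
By the Cauchy-Binet formula, $D$ is a sum of squared moduli of quadratic forms in $\bar a$.
It therefore has nine real coefficients.
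We write $\Delta D$ for its change when $\rho$ is replaced by a consistent $\sigma$, and similarly for other quantities.
Expand the determinant in any orthonormal basis $b,b^\perp$, and use $|\bra b\rho'_a\ket{b^\perp}|\lesssim\sqrt{\rho'(a\otimes b)}$.
This gives
\begin{equation}
\begin{split}
\Delta D(a)={}&\rho'_a(b^\perp)\,\Delta'(a\otimes b)\\
&+O\big(\delta'\sqrt{\rho'(a\otimes b)}+\delta'^2\big).
\end{split}
\label{det}
\end{equation}
Our goal is to achieve
\begin{equation}
|\Delta D(a)|\lesssim\delta'\sqrt{D(a)}+\delta'^2\quad\text{for all unit } a.
\label{goal}
\end{equation}
To see that this suffices, note that $D(a)\lesssim\rho'(a\otimes b)$ for every unit $b$.
If $\rho'_a(b^\perp)\ge1/4$, Eqs.~\eqref{det} and \eqref{goal} give $|\Delta'(a\otimes b)|\lesssim\delta'\sqrt{\rho'(a\otimes b)}+\delta'^2$.
Otherwise $\rho'(a\otimes b)\ge1/4$, and the same bound follows from $\|\Delta'\|\lesssim\delta'$.
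Thus Eq.~\eqref{hell} holds for $\rho'$ and $F\sigma F$, with $h\asymp\delta'$.

The second part of round 2 measures $D$ on its own scale $m=\max_aD(a)$, which may be small.
Let $u_1$ be the major eigenvector of $\Tr_2\sigma_1$, let $u_2$ be that of $\bra{u_1}\sigma_1\ket{u_1}$, and put $u=u_1\otimes u_2$.
Then $\sigma_1(u)\ge1/4$ and $\rho(u)\ge1/5$.
The vector $\ell=F\rho u$ obeys $\ket\ell\bra\ell\le\rho'$, $\|\ell\|\le2$, and $\langle u|\ell\rangle\ge1/5$.
Hence the qubit-2 vector $\ell_a=\langle a|\ell\rangle$ has norm at least $1/10$ whenever $\|a-u_1\|\le1/20$.
For the unit vector $b\perp\ell_a$, the inequality $\ket{\ell_a}\bra{\ell_a}\le\rho'_a$ implies $\rho'_a(b)\le D(a)/\|\ell_a\|^2$.

Round 1 has already located $\ell$ to within $O(\delta')$, as $\hat\ell=F\sigma_1u$.
We choose nine points $a_j$ in the above neighborhood, in a fixed arrangement around $u_1$, whose values determine the nine coefficients of $D$.
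We probe $a_j\otimes b_j$, with $b_j\perp\langle a_j|\hat\ell\rangle$.
Since $b\mapsto\sqrt{\rho'_a(b)}$ is a bounded seminorm, $\rho'(a_j\otimes b_j)\lesssim m+\delta'^2$.
Equation~\eqref{det} and interpolation show that all coefficients of $\Delta D$ are $O(\delta'\sqrt m+\delta'^2)$.

Let $\hat m$ be the value of $m$ for $\sigma_2$.
If $\hat m\le K_2\delta'^2$, then $m\lesssim\delta'^2$ and Eq.~\eqref{goal} already holds, so we stop.
Otherwise $m\asymp\hat m$, and $\eta=\delta'/\sqrt{\hat m}$ is small.

From here on we can enforce Eq.~\eqref{goal} at any chosen $a$.
We probe $a\otimes b$, with $b$ the minor eigenvector of $\bra aF\sigma_2F\ket a$.
If the smaller eigenvalue of $\rho'_a$ is at least $1/8$, then $D(a)\gtrsim1$.
If not, the spectral gap is at least $1/4$, and $b$ is within $O(\delta')$ of the true minor eigenvector.
In both cases $\rho'(a\otimes b)\lesssim D(a)+\delta'^2$, and Eq.~\eqref{det} gives Eq.~\eqref{goal} at $a$.

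Rounds 3 and 4 apply this to seven points.
Use the coordinate $\bar a=(1,s)$, in a basis where the maximum $\hat m$ lies at $s=\infty$.
Put $d(s)=D(a)/\hat m$, with $a$ unnormalized.
The coefficient of $|s|^4$ in $d$ is $1+O(\eta)$.
Completing the square gives
\begin{equation}
d(s)=|f(s)|^2+M(s),\quad M(s)=\|g_0+sg_1\|^2,
\label{square}
\end{equation}
where $f$ is a quadratic polynomial with positive leading coefficient, and $g_0,g_1$ are vectors.
Put $\nu=\|g_1\|^2$.
Let $\hat f=(s-c)(s-c')$ and $\hat\nu$ be the values of $f$ and $\nu$ for $\sigma_2$.
Round 3 probes
\[
c,\quad c+R_3,\quad c+iR_3,\qquad R_3^2=\eta+\hat\nu+|c-c'|^2 .
\]
Let $\hat M$ be the value of $M$ for $\sigma_3$.
Round 4 probes
\[
c',\quad c'',\quad c+R_4,\quad c+iR_4,\qquad R_4^2=R_3^2+\hat M(c)^{1/2},
\]
where $c''$ minimizes $\hat M$ on the disk $\mathbb{D}=\{|s-c|\le K_3R_4\}$.
The near-zeros of $d$ lie close to the roots of $f$.
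When the roots nearly coincide, round 3 resolves the position of the minimum, and round 4 measures its depth.
Section A of the Supplement proves that Eq.~\eqref{goal} now holds everywhere.
The output is $\C(\sigma_4)$, together with the witness built from $F\sigma_4F$ as above.
The error is $O(\delta)$, so $O(\eps^{-2}\ln(1/\gamma))$ copies suffice.

We turn to the efficiency of the scheme.
Mixtures of two fixed Bell states with weights $q$ and $1-q$ commute and have $\C=|2q-1|$.
Estimating their concurrence amounts to estimating the bias of a coin, so even collective measurements need $\Omega(\eps^{-2}\ln(1/\gamma))$ copies.
The remaining bounds in Eq.~\eqref{main} are proved in Secs.~B and C of the Supplement.
The lower bounds add a weight $e^2$ on a product vector near the kernel of $\rho$.
This changes $\C$ by order $e$, but it is visible only to a well-aligned measurement.
The alignment is hidden behind up to three nested parameters, and a round can resolve one of them efficiently only after the previous one is known.

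Our data are informationally complete, in agreement with Ref.~\cite{Lu}.
Still, quantification is strictly cheaper than reconstruction in fidelity.
Let $\Pi$ be a Bell projector.
The states $\rho_0=(I-\Pi)/3$ and $(1-e^2)\rho_0+e^2\Pi$ are at Bures distance of order $e$, yet $\rho_0(v)\ge1/6$ for all unit product $v$.
Every local measurement of a copy therefore separates them by squared Hellinger distance $O(e^4)$.
However adaptive, local QST needs $\Omega(\eps^{-4})$ copies to reach Bures error $\eps$.

We note the limits of these results.
Equation~\eqref{main} concerns the worst case over states; for a fixed full-rank state, standard QST eventually reaches the rate $N^{-1/2}$ too.
We have not optimized constants, and the exact exponent of $N_3$ remains open.
We assume ideal detectors, and detector noise can remove the gain from adaptivity~\cite{Aasen}.
No experiment or simulation is reported here.

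Two further tasks of Ref.~\cite{Park} admit no guarantee of the same form.
A mixture of $\ket{11}$ with any nonzero weight of $\ket{01}+\ket{10}$ can be filtered arbitrarily close to a Bell state.
The maximally distilled concurrence is thus discontinuous and cannot be estimated uniformly.
For three qubits, the states $\ket{W}$ and $\ket{W}+t\ket{111}$ are at distance $O(t)$, while their three-tangles~\cite{Coffman} differ by order $t$.
Estimating the square root of the three-tangle therefore takes $\Omega(\eps^{-4})$ copies with any measurement.

In summary, local measurements quantify arbitrary two-qubit entanglement with the copy scaling of collective measurements, quadratically better than nonadaptive QST.
Four rounds are necessary and sufficient for this.

\clearpage
\onecolumngrid
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\begin{center}\textbf{\large Supplement}\end{center}

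\section*{A. Rounds 3 and 4}

We prove Eq.~\eqref{goal}.
After round 2, the coefficients of $d$ are $O(1)$ and those of $\Delta d$ are $O(\eta)$.
The decomposition \eqref{square} is a Schur complement with pivot $1+O(\eta)$, so the coefficients of $\Delta f$ and $\Delta M$ are also $O(\eta)$.
In particular $|c|,|c'|,R_3,R_4\lesssim1$ and $\nu\lesssim R_3^2$.
With $\omega=1+|s|^2$, we have
\[
|f-\hat f|\lesssim\eta\omega,\qquad
\Delta d=\Delta M+O(\eta\omega\sqrt d+\eta^2\omega^2).
\]
In the coordinate $s$, Eq.~\eqref{goal} reads $|\Delta d|\lesssim\eta\omega\sqrt d+\eta^2\omega^2$, and the point $s=\infty$ follows by continuity.
It therefore suffices to prove
\begin{equation}
|\Delta M(s)|\lesssim\eta\sqrt{d(s)}+\eta^2\qquad\text{for all } s\in\mathbb{C}.
\label{G}
\end{equation}
The probed points have $\omega\lesssim1$, so Eq.~\eqref{G} holds at each of them.

Write $M(s)=M(c)+2\,{\rm Re}[\beta(s-c)]+\nu|s-c|^2$.
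Suppose that $c$, $c+R$, and $c+iR$ have been probed, where $R_3\le R\lesssim1$.
At these points $|f|\lesssim R^2$ and $\sqrt M\le\sqrt{M(c)}+\sqrt\nu R$, so $\sqrt d+\eta\lesssim\sqrt{M(c)}+R^2$.
We apply Eq.~\eqref{G} at the three points and use $|\Delta\nu|\lesssim\eta$, obtaining
\begin{equation}
|\Delta M(c)|+R\,|\Delta\beta|\lesssim\eta\big(\sqrt{M(c)}+R^2\big).
\label{circle}
\end{equation}
For $R=R_3$ and $\sigma=\sigma_3$, this and Eq.~\eqref{root} give
\begin{equation}
\big|\hat M(c)^{1/2}-M(c)^{1/2}\big|\lesssim R_3^2,\qquad\text{hence}\qquad M(c)^{1/2}\lesssim R_4^2 .
\label{depth}
\end{equation}
After round 4, Eq.~\eqref{circle} with $R=R_4$ therefore gives
\begin{equation}
|\Delta M(c)|\lesssim\eta R_4^2,\qquad|\Delta\beta|\lesssim\eta R_4,\qquad|\Delta\nu|\lesssim\eta .
\label{coef}
\end{equation}

Outside $\mathbb{D}$ we have $|\hat f(s)|\ge|s-c|^2/2$ and $\eta\omega\lesssim(K_3^{-2}+\eta)|s-c|^2$.
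For large $K_2$ and $K_3$ it follows that $\sqrt{d(s)}\ge|s-c|^2/4$.
Equation~\eqref{coef} gives $|\Delta M(s)|\lesssim\eta|s-c|^2$ there, which proves Eq.~\eqref{G} outside $\mathbb{D}$.

On $\mathbb{D}$, Eq.~\eqref{coef} shows that $\Delta M$ has Lipschitz constant $O(\eta R_4)$.
The function $\sqrt d=\|(f,\,g_0+sg_1)\|$ has Lipschitz constant $O(R_4)$, because $|df/ds|\lesssim R_4$ and $\|g_1\|\lesssim R_3$.
For $s\in\mathbb{D}$ and a probed point $t\in\mathbb{D}$ we thus have
\[
|\Delta M(s)|\lesssim\eta\sqrt{d(t)}+\eta^2+\eta R_4|s-t|
\lesssim\eta\sqrt{d(s)}+\eta^2+\eta R_4|s-t| .
\]
It remains to show that
\begin{equation}
R_4\min_{t\in\{c,c',c''\}}|s-t|\lesssim\sqrt{d(s)}+\eta\qquad\text{for } s\in\mathbb{D}.
\label{net}
\end{equation}
The left side is always $O(R_4^2)$.
There are four cases.

(i) Suppose $R_4\ge K_4R_3$.
By Eq.~\eqref{depth}, $\sqrt{M(s)}\ge R_4^2-O(R_3^2)-O(K_3R_3R_4)\ge R_4^2/2$ on $\mathbb{D}$, and Eq.~\eqref{net} follows.
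In the other cases we may assume $R_4\asymp R_3$.

(ii) Suppose $R_3^2\le K_5\eta$.
Then the left side of Eq.~\eqref{net} is $O(\eta)$.

(iii) Suppose $|c-c'|^2\ge R_3^2/3$.
Then $|\hat f(s)|\ge\frac12|c-c'|\min\{|s-c|,|s-c'|\}$.
Since $|\hat f|\le\sqrt d+O(\eta)$ on $\mathbb{D}$, Eq.~\eqref{net} follows.

(iv) In the remaining case $\hat\nu\ge R_3^2/3$ and $\eta<R_3^2/K_5$.
Hence $\nu\asymp R_3^2$, both for $\rho$ and for $\sigma_3$.
The function $M$ is minimal at $s_0=c-\bar\beta/\nu$, and $M(s)\ge\nu|s-s_0|^2$.
Positivity of $M$ gives $|\beta|^2\le\nu M(c)\lesssim R_3^6$.
For $\sigma_3$, Eq.~\eqref{circle} gives $|\Delta\beta|\lesssim\eta R_3$.
The global minimizer $\hat s_0$ of $\hat M$ therefore satisfies
\[
|\hat s_0-s_0|\lesssim\frac{|\Delta\beta|}{R_3^2}+\frac{|\beta|\,|\Delta\nu|}{R_3^4}\lesssim\frac{\eta}{R_3}.
\]
The point $c''$ is the projection of $\hat s_0$ onto the convex set $\mathbb{D}$, so $|s-c''|\le|s-\hat s_0|$ for $s\in\mathbb{D}$.
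Thus $R_3|s-c''|\lesssim\sqrt\nu\,|s-s_0|+\eta\le\sqrt{d(s)}+\eta$.
This completes the proof of Eq.~\eqref{goal}.

\section*{B. Upper bounds for fewer rounds}

We use a maximal-volume choice of settings, a standard device of optimal design~\cite{Kiefer}.
No filter is needed.
Let $h_k=\delta^{1-2^{-k}}$.
We claim that after $k\le3$ rounds every consistent state satisfies
\begin{equation}
|\Delta(v)|\lesssim\delta\sqrt{\rho(v)}+h_k^2\qquad\text{for all unit product } v.
\label{induct}
\end{equation}
The Pauli settings give this for $k=1$.
Given Eq.~\eqref{induct}, the known weight $w(v)=\sigma_k(v)+h_k^2$ satisfies $w(v)\asymp\rho(v)+h_k^2$.
Regard the operators $E_v=\ket v\bra v/\sqrt{w(v)}$ as vectors in $\mathbb{R}^{16}$, which they span.
In round $k+1$, probe 16 unit product vectors $v_j$ that maximize $|\det(E_{v_1},\dots,E_{v_{16}})|$.
By Cramer's rule, every $E_v$ is a combination of the $E_{v_j}$ with coefficients of modulus at most 1.
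Equation~\eqref{probe} gives $|\Tr(\Delta E_{v_j})|\lesssim\delta$.
Hence
\[
|\Delta(v)|\lesssim\delta\sqrt{w(v)}\lesssim\delta\sqrt{\rho(v)}+\delta h_k .
\]
Since $\delta h_k=h_{k+1}^2$, the claim follows.
By Eq.~\eqref{root}, Eq.~\eqref{hell} holds after $r$ rounds with $h\asymp h_r$.
The cost is therefore $O(\eps^{-2/(1-2^{-r})}\ln(1/\gamma))$ copies.
The exponents are $4$, $8/3$, and $16/7$ for $r=1,2,3$.

\section*{C. Lower bounds}

\textit{Method.}---We apply Le Cam's method~\cite{Tsybakov} round by round.
Random rotations were used in a similar way against nonadaptive QST in Ref.~\cite{Chen}.
All operators below are positive with trace at least 1, and the source emits their normalized versions.
Put $H_v(\rho,\sigma)=(\sqrt{\rho(v)}-\sqrt{\sigma(v)})^2$.
Let $\rho$ depend on independent random parameters $\theta_1,\dots,\theta_r$, and on a parameter $e$ that takes one of two values.
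Assume the following.

(a) For all $\theta$, the two values of $e$ give normalized states whose concurrences differ by more than $2\eps$.

(b) There are operators $\rho_k$, depending only on $\theta_1,\dots,\theta_k$, such that
$\mathbb{E}_{\theta_k,\dots,\theta_r}H_v(\rho,\rho_k)\le B$
for both values of $e$, all $\theta_1,\dots,\theta_{k-1}$, and all unit product $v$.

Then $N_r\gtrsim1/B$.
If (b) holds for all unit $v$, the conclusion also holds for entangled single-copy measurements.

To prove this, refine each measurement into rank-one effects $c_i\ket{v_i}\bra{v_i}$, where $\sum_ic_i=4$.
For a local scheme the $v_i$ can be taken to be product vectors.
The vector with entries $\sqrt{c_i\rho(v_i)}$ has norm at least 1, and normalization is Lipschitz on such vectors.
The outcome distributions for $\rho$ and $\rho_k$ thus have squared Hellinger distance $O(\sum_ic_iH_{v_i}(\rho,\rho_k))$.

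Consider a fictitious experiment in which round $k$ is fed with $\rho_k$.
In it, the measurements of round $k$ are independent of $\theta_k,\dots,\theta_r$.
Squared Hellinger distance is subadditive over independent outcomes, and total variation distance is at most a constant times Hellinger distance.
Couple the real and fictitious experiments round by round, with the same $\theta$ and the same random numbers.
By (b) and Jensen's inequality, the probability that they first differ in round $k$ is $O(\sqrt{NB})$.
The fictitious experiment does not depend on $e$.
Hence the two joint laws of $\theta$ and the record are within $O(\sqrt{NB})$ in total variation, since $r\le3$.
By (a), a successful scheme would let an observer who knows $\theta$ identify $e$ with probability at least $2/3$.
This forces $NB\gtrsim1$.

\textit{Two averages.}---Let $J(x,y)=\min\{x,x^2/y\}$.
Then $H_v(\rho,\sigma)\le J(|\rho(v)-\sigma(v)|,\sigma(v))$ and $J(x+x',y)\lesssim J(x,y)+J(x',y)$.
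Let $\xi$ be uniform in the complex disk $|\xi|\le R$, and let $U$ be a Haar-random product unitary.
For any $\xi_0$ and any unit $v$,
\begin{equation}
\mathbb{E}_\xi\,J(x,\,y|\xi-\xi_0|^2)\lesssim\frac{x^2L}{yR^2},\qquad
\mathbb{E}_U\,J(x,\,|\bra vU\ket{11}|^2)\lesssim x^2L^2,
\label{avg}
\end{equation}
whenever $x$, $y$, and $R$ lie between fixed powers of $\eps$.
The first average is largest at $\xi_0=0$, where $|\xi|^2/R^2$ is uniform on $[0,1]$ and the integral is elementary.
For the second, the Schmidt decomposition of $v$ shows that $|\bra vU\ket{11}|^2$ stochastically dominates $\alpha\alpha'/2$, with $\alpha,\alpha'$ independent and uniform on $[0,1]$.

\textit{The states.}---In all three cases $\theta_1=U$ and
\[
\rho=U\sum_{j=1}^4\ket{\ell_j}\bra{\ell_j}\,U^\dagger,\qquad\ell_1=\ket{11},\qquad\ell_4=e\ket{00}.
\]
Wootters' formula~\cite{Wootters} states that
\[
\C(\rho)=\max\{0,\,2\|\tau\|-\|\tau\|_1\},\qquad\tau_{jk}=-\ell_j^{T}(\sigma_y\otimes\sigma_y)\ell_k,
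\]
where $\|\cdot\|$ and $\|\cdot\|_1$ are the operator and trace norms.
Below, $t$ is a small parameter.

\textit{One round.}---Take $\ell_2=\ket{10}+\ket{01}$, $\ell_3=(\ket{10}-\ket{01})/\sqrt2$, and $e\in\{0,t\}$.
The singular values of $\tau$ are $2,1,e,e$.
The normalized concurrence is $(1-2e)/(4+e^2)$, so (a) holds with $\eps\asymp t$.
Let $\rho_1$ be the operator with $e=0$.
Then $\rho_1(v)\ge1-|\bra vU\ket{00}|^2$.
The Schmidt decomposition of $v$ and the Cauchy-Schwarz inequality give $|\bra vU\ket{00}|^2\le\alpha\alpha'+(1-\alpha)(1-\alpha')$, with $\alpha,\alpha'$ distributed as above.
For every unit $v$,
\[
\mathbb{E}\,H_v(\rho,\rho_1)\le t^4\int_0^1\!\!\int_0^1\frac{d\alpha\,d\alpha'}{\alpha+\alpha'-2\alpha\alpha'}=\frac{\pi^2}{4}\,t^4 .
\]
Hence $N_1\gtrsim\eps^{-4}$.

\textit{Two rounds.}---Take
\[
\ell_2=\ket{01}+t\ket{10},\qquad\ell_3=\sqrt\mu\,(\ket{10}-\xi\ket{00}),\qquad\mu=t^{4/3},\qquad e\in\{0,t\}.
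\]
Here $\theta_2=\xi$ is uniform in a centered disk of small constant radius.
Up to symmetry, the nonzero entries of $\tau$ are $\tau_{13}=-\sqrt\mu\,\xi$, $\tau_{14}=e$, $\tau_{22}=-2t$, and $\tau_{23}=-\sqrt\mu$.
Apply a unitary congruence on the indices $1,2$, within $O(|\xi|)$ of the identity, that maps $(\xi,1)$ to $(0,\sqrt{1+|\xi|^2})$.
It brings $\tau$ within $O(t|\xi|)$ of
\[
\begin{pmatrix}0&e\\e&0\end{pmatrix}\oplus
\begin{pmatrix}-2t&-\sqrt{\mu'}\\-\sqrt{\mu'}&0\end{pmatrix},\qquad\mu'=\mu(1+|\xi|^2).
\]
This matrix has singular values $\sqrt{t^2+\mu'}\pm t$, $e$, and $e$.
Thus $\C(\rho)=2(t-e)+O(t|\xi|)$.
Since $\Tr\rho=2+O(\mu)$, condition (a) holds with $\eps\asymp t$.

Let $\rho_1$ contain only $\ell_1$ and $\ell_2$.
Then $\|\rho-\rho_1\|\lesssim\mu$, and Eq.~\eqref{avg} gives $\mathbb{E}H_v(\rho,\rho_1)\lesssim\mu^2L^2$.
Let $\rho_2$ be the operator with $e=0$, and put $v_{jk}=\bra vU\ket{jk}$.
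If $v_{00}=0$, then $H_v(\rho,\rho_2)=0$.
Otherwise
\[
H_v(\rho,\rho_2)\le|v_{00}|^2\,J\big(t^2,\ \mu|\xi-v_{10}/v_{00}|^2\big),
\]
whose average over $\xi$ is $O(t^4L/\mu)$.
So (b) holds for all unit $v$ with $B\asymp t^{8/3}L^2$, and $N_2\gtrsim\eps^{-8/3}/L^2$.

\textit{Three rounds.}---Take
\[
\ell_2=\sqrt\mu\,(\ket{10}+\ket{01}-\xi\ket{00}),\qquad
\ell_3=\sqrt\lambda\,(\ket{10}-\ket{01}-\zeta\ket{00}),
\]
where $\theta_2=\xi$ and $\theta_3=\zeta$ are uniform in the centered disk of radius $R$, and
\[
R=t^{13},\qquad\mu=t^{14},\qquad\lambda=t^{24},\qquad e\in\{0,4R^2\}.
\]
Then
\[
\tau=\begin{pmatrix}
0&-\sqrt\mu\,\xi&-\sqrt\lambda\,\zeta&e\\
-\sqrt\mu\,\xi&-2\mu&0&0\\
-\sqrt\lambda\,\zeta&0&2\lambda&0\\
e&0&0&0\end{pmatrix}.
\]
For $e=0$, write
\[
\tau=-2\mu\,\mathbf{x}\mathbf{x}^T+2\lambda\,\mathbf{y}\mathbf{y}^T+\mathrm{diag}\big(\tfrac12(\xi^2-\zeta^2),0,0,0\big),
\]
with $\mathbf{x}=(\xi/(2\sqrt\mu),1,0,0)^T$ and $\mathbf{y}=(-\zeta/(2\sqrt\lambda),0,1,0)^T$.
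This gives $\|\tau\|_1\le2\mu+2\lambda+2R^2$.
Together with $\|\tau\|\ge2\mu$, it yields $\C(\rho)\ge2\mu-2\lambda-2R^2$.

For $e=4R^2$, keeping only the diagonal blocks $\{2\}$, $\{3\}$, and $\{1,4\}$ gives $\|\tau\|_1\ge2\mu+2\lambda+2e$.
The block on the indices $\{1,3,4\}$ has norm at most $\mu$ for small $t$.
Therefore
\[
\|\tau\|\le\left\|\begin{pmatrix}2\mu&\sqrt\mu R\\\sqrt\mu R&\mu\end{pmatrix}\right\|\le2\mu+R^2,
\]
and $\C(\rho)\le2\mu-2\lambda-6R^2$.
The trace is at most 2 and increases with $e$, so (a) holds with $\eps\asymp R^2=t^{26}$.

For (b), obtain $\rho_1$ by setting $\xi=\zeta=e=0$, $\rho_2$ by setting $\zeta=e=0$, and $\rho_3$ by setting $e=0$.
We have $\|\rho-\rho_1\|\lesssim\mu R=t^{27}$, so Eq.~\eqref{avg} gives $\mathbb{E}H_v(\rho,\rho_1)\lesssim t^{54}L^2$.

The other two rounds use locality.
Fix $U$.
By continuity it suffices to consider $\bra vU=(\bra0+x\bra1)\otimes(\bra0+y\bra1)$.
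Leaving $v$ unnormalized only increases $H_v$.
With $X=x+y$ and $Y=x-y$,
\[
\rho(v)=\tfrac1{16}|X^2-Y^2|^2+\mu|X-\xi|^2+\lambda|Y-\zeta|^2+e^2 .
\]
Since $e^2\le\lambda R^2$ for small $t$, we have $|\rho(v)-\rho_2(v)|\lesssim\lambda R|Y|+\lambda R^2$.
By Eq.~\eqref{avg}, the term $\lambda R^2$ contributes $O(\lambda^2R^2L/\mu)=O(t^{60}L)$ to $\mathbb{E}H_v(\rho,\rho_2)$.
For the term $\lambda R|Y|$ there are two cases.

If $|Y|\ge2|X|$, then $\rho_2(v)\gtrsim|Y|^4+\mu|X-\xi|^2\ge\sqrt\mu\,|Y|^2|X-\xi|$.
The contribution is at most of order
\[
\frac{\lambda^2R^2}{\sqrt\mu}\,\mathbb{E}_\xi\frac1{|X-\xi|}\lesssim\frac{\lambda^2R}{\sqrt\mu}=t^{54}.
\]

If $|Y|<2|X|$, then $\lambda R|Y|\le2\lambda R|X-\xi|+2\lambda R^2$.
The first part contributes $O(\lambda^2R^2/\mu)=O(t^{60})$, and the second was treated above.

Finally, $H_v(\rho,\rho_3)\le J(e^2,\lambda|Y-\zeta|^2)$, whose average over $\zeta$ is $O(e^4L/(\lambda R^2))=O(t^{54}L)$.
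Thus $B\asymp t^{54}L^2$ satisfies (b), and $N_3\gtrsim\eps^{-27/13}/L^2$.
This completes the proof of Eq.~\eqref{main}.

\end{document}
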